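\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Connections on Wobbly Bundles in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a stable bundle on a curve in characteristic $p$.
The characteristic polynomial of the $p$-curvature maps the space of
connections on $V$ to the Hitchin base. In rank 2, Pham and Pauly
proved that this map is finite when $V$ is very stable, and left the
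converse open. We show that the converse fails on every curve of genus
$g\ge 2$ in every odd characteristic. For a general wobbly bundle of
rank 2, the map is finite exactly when $p$ does not divide the degree
of the kernel of the nilpotent Higgs field, and we compute its degree.
In any rank, the map is finite for every stable bundle once $p$ exceeds
an explicit bound.
\end{abstract}

\maketitle

\section{Introduction and Results}
Fix an integer $r\ge 2$ and an algebraically closed field $k$ of
characteristic $p>r$. Throughout, $X$ is a smooth connected projective
curve of genus $g\ge 2$ over $k$, with canonical bundle $\Omega$, and
$V$ is a stable bundle on $X$ of rank $r$ with trivialized determinant.
Write $\ad V$ for the bundle of traceless endomorphisms and set
$$
N=(r^2-1)(g-1).
$$
The connections on $V$ which induce the trivial connection on $\det V$
form an affine space $\Conn(V)$ of dimension $N$, under the space
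$H^0(\ad V\otimes\Omega)$ of Higgs fields.

The coefficients of the characteristic polynomial of the $p$-curvature
of a connection are $p$-th powers \cite{LP}. They define the
{\em de Rham--Hitchin map}
$$
h_V:\Conn(V)\longrightarrow
\A=\bigoplus_{i=2}^r\{q^p : q\in H^0(\Omega^i)\},
$$
a morphism between affine spaces of dimension $N$.

The bundle $V$ is {\em very stable} if it has no non-zero nilpotent
Higgs field \cite{La}, and {\em wobbly} otherwise. By a theorem of
Pauly and Pe\'on-Nieto \cite{PPN} (see also \cite{Ze}), $V$ is very
stable if and only if the usual Hitchin map on
$H^0(\ad V\otimes\Omega)$ is finite. For $r=2$, Pham and Pauly proved
that $h_V$ is finite whenever $V$ is very stable, and they raised the
question whether the converse holds here as well \cite[\S1.3]{PhP}.
We show that it does not.

Suppose $r=2$, and denote by $\M$ the moduli space of stable bundles
with trivial determinant. We say that a non-zero nilpotent Higgs field
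has {\em type} $m$ if its kernel has degree $-m$. Necessarily
$1\le m\le g-1$.

\begin{thm}\label{thm:1}
Suppose $r=2$. There is a closed subset $\Sigma\subset\M$ of
codimension at least 2 such that every wobbly
$V\in\M\setminus\Sigma$ has exactly one non-zero nilpotent Higgs field
up to a scalar. Let $m$ be its type.
\begin{enumerate}
\item If $p\nmid m$, then $h_V$ is finite and flat of degree
$$
p^{3g-3}\left(2^{3g-3}-2^{2g-2-2m}\right).
$$
\item If $p\mid m$, then $h_V$ is constant on an affine line.
\end{enumerate}
Each $m$ with $\max(1,g/2-1)\le m\le g-1$ occurs along a divisor of
$\M\setminus\Sigma$.
\end{thm}

The range of $m$ always contains an integer prime to $p$: it is
$\{1\}$ if $g=2$, and it contains $g-2$ and $g-1$ otherwise. It
contains a multiple of $p$ exactly when $p<g$. Hence
\begin{cor}\label{cor:1.1}
Every curve of genus $g\ge 2$ in odd characteristic carries wobbly
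stable bundles $V$ of rank 2 for which $h_V$ is finite. The map $h_V$
is finite away from a subset of codimension at least 2 in $\M$ if and
only if $p\ge g$.
\end{cor}

In genus 2 no bundle has to be excluded.
\begin{thm}\label{thm:2}
Suppose $r=g=2$. For every stable $V$, the map $h_V$ is finite and flat
of degree $(8-\tau)p^3$, where $\tau$ is the number of theta
characteristics $\kappa$ with $H^0(V\otimes\kappa)\ne0$.
\end{thm}

The same is true of finiteness in any rank and genus, provided $p$ is
large.
\begin{thm}\label{thm:3}
Suppose
$$
p>2r(r-1)^2(g-1)\left(1+\frac{r(r+1)}{2}\right)^{N}.
$$
Then $h_V$ is finite for every stable $V$ of rank $r$ with trivial
determinant.
\end{thm}

In rank 2, very stability is detected by the degree of $h_V$ rather
than by its finiteness (see Proposition~\ref{prop:4.1}). We do not
treat $p=2$. Below the bound of Theorem~\ref{thm:3}, we do not decide
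finiteness when $r>2$, nor for all the bundles in $\Sigma$ when $g>2$.

Over the complex numbers, the divisors of wobbly bundles of rank 2 were
described by Pal and Pauly \cite{PaP}. We use their parametrization,
and prove in Section 3 what we need of it in odd characteristic.
Theorem~\ref{thm:3} is an analogue in characteristic $p$ of the
closedness of $\Conn(V)$ in the complex de Rham moduli space. The
latter is a case of a conjecture of Simpson \cite{Si}, studied in
rank 2 by Dimakis and Schulz \cite{DS}; we use no result from that
setting. Both Theorem~\ref{thm:1} and Theorem~\ref{thm:3} rest on
Atiyah's description of Chern classes as obstructions to connections
\cite{At}. A family of connections that goes to infinity while its
image in $\A$ stays bounded forces a non-zero Chern number to vanish
in $k$.

\section{Bundle Extensions and the $p$-Curvature}
In Sections 2--4 the rank is 2, so $N=3g-3$ and $h_V$ is the
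determinant of the $p$-curvature. Put $H=H^0(\ad V\otimes\Omega)$.

Let $M\subset V$ be a line subbundle of degree $-m$. The extension
$$
0\longrightarrow M\longrightarrow V\longrightarrow M^{-1}
\longrightarrow 0
$$
has a class $\xi\in H^1(M^2)$, which is non-zero because $V$ is stable.
By Serre duality we regard $\xi$ as a linear form on
$H^0(\Omega M^{-2})$. In a frame of determinant 1 whose first vector
spans $M$, the lower left entry of a Higgs field $A$ or of a connection
$\nabla$ is a section
$$
\gamma(A),\ \gamma(\nabla)\in H^0(\Omega M^{-2}).
$$
The latter is the second fundamental form of $M$. A nilpotent Higgs
field with kernel $M$ is the same as its upper right entry, a non-zero
section $\beta\in H^0(\Omega M^2)$.

\begin{prop}\label{prop:2.1}
One has $\xi(\gamma(\nabla))=\pm m$ in $k$ for all
$\nabla\in\Conn(V)$, with a sign independent of $\nabla$. In
particular $\xi(\gamma(A))=0$ for all $A\in H$.
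\end{prop}
\begin{proof}
Local splittings of the extension turn $\nabla$ into local connections
on $M$. Their differences form a cocycle representing
$\xi\cup\gamma(\nabla)$. By \cite{At}, this cocycle also represents the
first Chern class of $M$ in $H^1(\Omega)=k$, up to a universal sign.
For the last assertion, compare $\nabla$ and $\nabla+A$.
\end{proof}

Fix $\nabla_0\in\Conn(V)$ and expand
$$
h_V(\nabla_0+A)=\sum_{d=0}^{2p}h_d(A),
$$
where $h_d:H\longrightarrow\A$ is homogeneous of degree $d$. The next
proposition comes from the formula for the derivative of $h_V$, which
for indigenous bundles is due to Mochizuki \cite[Ch.~II]{Mo}.

\begin{prop}\label{prop:2.2}
The expansion has the following properties.
\begin{enumerate}
\item $h_{2p}(A)=(\det A)^p$, and $h_d=0$ for $p+1<d<2p$.
\item $h_{p+1}(A)$ is a homogeneous polynomial function of $\det A$, of
degree $(p+1)/2$.
\item If $\phi$ is nilpotent, with kernel $M$ and entry $\beta$, then
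$h_p(\phi)=-(\beta\,\gamma(\nabla_0))^p$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a separating function $z$ and a rational frame of $V$ of
determinant 1. Let $\partial=d/dz$, so that $\partial^p=0$. Write
$A=B\,dz$, and let $D=\partial+B_0+B$ be the derivative along
$\partial$ defined by $\nabla_0+A$. The $p$-curvature is represented by
the traceless matrix
$$
\psi=D^p=\sum_{j=0}^p\psi_j,
$$
where $\psi_j$ is homogeneous of degree $j$ in $B$ and $\psi_p=B^p$.
This gives $h_{2p}$.

If $B$ varies to first order by $\dot B$, then
$$
\dot\psi=\sum_{i=0}^{p-1}D^i\dot B D^{p-1-i}=(\ad D)^{p-1}(\dot B).
$$
Now $[D,\psi]=0$, and $\tr[D,C]=\partial(\tr C)$ for any matrix $C$.
Hence $\det\psi=-\frac12\tr(\psi^2)$ varies by
$$
-\tr(\psi\dot\psi)=-\partial^{p-1}\tr(\psi\dot B).
$$
Taking $\dot B=B$ and using Euler's formula, one obtains
$$
d\cdot h_d(A)=-\partial^{p-1}\tr(\psi_{d-1}B)\,(dz)^{2p}.
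$$
The right side is zero for $d>p+1$, which proves (1). For $d=p+1$ we
have $\tr(B^{p+1})=2(-\det B)^{(p+1)/2}$, which proves (2).

For (3), take a frame adapted to $M$, in which $\beta=a\,dz$ and
$\gamma(\nabla_0)=c\,dz$. Let $A=s^2\phi$ with $s$ a parameter.
Conjugation by the constant diagonal matrix with entries $1,s$ turns
$D$ into
$$
s\begin{pmatrix}0&a\\ c&0\end{pmatrix}
+(\mbox{terms of degree $\le0$ in $s$}).
$$
So the coefficient of $s^{2p}$ in $\det\psi$ is $(-ac)^p$.
\end{proof}

\section{The Moduli of Wobbly Bundles}
Let $\phi$ be a nilpotent Higgs field of type $m$, with $M$, $\beta$
and $\xi$ as above. The divisor $Z$ of $\beta$ has degree
$$
b=b(\phi)=2g-2-2m.
$$
We call $\phi$ {\em non-degenerate} if $Z$ is reduced,
$h^0(\Omega M^2)=1$, and the symmetric bilinear form
\begin{equation}\label{eq:form}
(s,s')\longmapsto\xi(\beta ss')
\end{equation}
on $H^0(M^{-2})$ is non-degenerate. The last space may be zero.

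Let $H_0=\ker(\gamma)\subset H$ be the space of Higgs fields preserving
$M$. A field $A\in H_0$ acts on $M$ by a form
$\alpha(A)\in H^0(\Omega)$, and $\det A=-\alpha(A)^2$.

\begin{prop}\label{prop:3.1}
If $\phi$ is non-degenerate, then the maps
$$
\alpha|_Z:H_0/k\phi\longrightarrow H^0(\Omega|_Z),\qquad
\gamma:H/H_0\longrightarrow\ker(\xi)\subset H^0(\Omega M^{-2})
$$
are isomorphisms.
\end{prop}
\begin{proof}
The traceless endomorphisms preserving $M$ form an extension of $\OO_X$
by $M^2$, with class $\pm2\xi$. So for $A\in H_0$ we have
$\xi\cup\alpha(A)=0$ in $H^1(\Omega M^2)$. In other words,
$$
\xi(\alpha(A)s)=0\quad\mbox{for all } s\in H^0(M^{-2}).
$$
If $\alpha(A)$ vanishes on $Z$, then $\alpha(A)=\beta s'$ with $s'$ in
the radical of (\ref{eq:form}). Thus $\alpha(A)=0$, and
$A\in H^0(\Omega M^2)=k\phi$. This shows that the first map is
injective.

The second map is well defined by Proposition~\ref{prop:2.1}, and it is
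injective. The two targets have dimensions $b$ and $g-2+2m$. Their sum
is $3g-4=\dim(H/k\phi)$, so both maps are bijective.
\end{proof}

The wobbly bundles form a closed subset $\W\subset\M$, since the lines
of nilpotent Higgs fields form a closed subset of the projectivized
cotangent bundle of $\M$. We give $\W$ its reduced structure.

\begin{prop}\label{prop:3.2}
There is a closed subset $\Sigma\subset\M$ of codimension at least 2
such that each $V\in\W\setminus\Sigma$ has a unique non-zero nilpotent
Higgs field up to a scalar, and this field is non-degenerate. Each type
$m$ with $\max(1,g/2-1)\le m\le g-1$ occurs along a divisor.
\end{prop}
\begin{proof}
For $1\le m\le g-1$, consider the triples $(M,Z,[\xi])$ with
$$
\deg M=-m,\qquad Z\in|\Omega M^2|,\qquad[\xi]\in\PP H^1(M^2).
$$
As $p$ is odd, the pairs $(M,Z)$ form a finite \'etale cover of the
symmetric product $X^{(b)}$. The triples form a projective bundle over
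this cover, so they are parametrized by a smooth variety of pure
dimension $b+(g-2+2m)=N-1$.

If the extension defined by $\xi$ is not stable, then $M^{-1}(-E)$
lifts to it for some effective divisor $E$ of degree $m$. So $\xi$ lies
in the kernel of $H^1(M^2)\longrightarrow H^1(M^2(E))$, which has
dimension $m$. Such classes $[\xi]$ depend on at most $2m-1<g-2+2m$
parameters. Hence the triples with a stable extension form a dense open
subset $P_m$. The fibre over $V$ of the forgetful map
$$
\pi_m:P_m\longrightarrow\M
$$
is the set of lines of nilpotent Higgs fields of type $m$ on $V$.

\smallskip
\noindent{\sl Case 1:} $2m\le g-3$.

The bundle depends only on $(M,[\xi])$. So the image of $\pi_m$ has
dimension at most $g+(g-2+2m)\le N-2$.

\smallskip
\noindent{\sl Case 2:} $2m\ge g-2$.

Here $b\le g$, so a general $Z\in X^{(b)}$ is reduced and has
$h^0(\OO_X(Z))=1$. For such $Z$ we have $h^0(M^{-2})=g-b$. If $\xi$ is
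a sum of evaluations at $g-b$ general points, then the form
(\ref{eq:form}) is non-degenerate; it is therefore non-degenerate for
general $\xi$. Thus the non-degenerate fields form a dense open subset
$P_m^\circ\subset P_m$.

We claim that $d\pi_m$ is injective on $P_m^\circ$. A tangent vector in
its kernel gives a Higgs field $\phi+\epsilon A$ on the trivial
first order deformation of $V$. This field is strictly triangular with
respect to a deformation of the subbundle $M$, which is given by some
$s\in H^0(M^{-2})$. Conjugating a strictly upper triangular matrix by
$$
\begin{pmatrix}1&0\\ \epsilon s&1\end{pmatrix},
$$
one finds $\gamma(A)=0$ and $\alpha(A)=-\beta s$. By
Proposition~\ref{prop:3.1}, $A\in k\phi$, and so $s=0$. Then $M$, $Z$
and $[\xi]$ are all constant, which proves the claim.

A deformation of $V$ to which $M$ extends comes from $H^1$ of the sheaf
of triangular endomorphisms. It therefore pairs to zero with $\phi$
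under Serre duality (compare \cite{La}). By the claim, the image of
$d\pi_m$ is exactly the hyperplane
$\phi^\perp\subset H^1(\ad V)=T_V\M$.

\smallskip
Let $\Sigma$ be the closure of the union of the images in Case 1, the
sets $\pi_m(P_m\setminus P_m^\circ)$ in Case 2, and the singular locus
of $\W$. It has dimension at most $N-2$. If $V\in\W\setminus\Sigma$,
then every non-zero nilpotent $\phi$ on $V$ is non-degenerate and
satisfies $\phi^\perp=T_V\W$. This determines $\phi$ up to a scalar.
Finally, $\pi_m(P_m^\circ)$ has dimension $N-1$ in Case 2.
\end{proof}

\section{The de Rham--Hitchin Map in Rank 2}
We compactify $\Conn(V)$ to $\PP^N=\PP(k\oplus H)$, the point $[u:A]$
with $u\ne0$ being the connection $\nabla_0+A/u$. For $a\in\A$, let
$Y_a\subset\PP^N$ be the subscheme defined by
\begin{equation}\label{eq:hom}
(\det A)^p+u^{p-1}h_{p+1}(A)+u^ph_p(A)
+\sum_{d<p}u^{2p-d}h_d(A)-u^{2p}a=0.
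\end{equation}
This is a system of $N$ equations of degree $2p$. By
Proposition~\ref{prop:2.2}, the affine part of $Y_a$ is the fibre
$h_V^{-1}(a)$. Its points at infinity are the lines of nilpotent Higgs
fields.

\begin{prop}\label{prop:4.1}
The bundle $V$ is very stable if and only if some fibre of $h_V$ is
finite of length $(2p)^N$.
\end{prop}
\begin{proof}
If $V$ is very stable, then $Y_a$ misses a hyperplane. So it is finite,
of length $(2p)^N$ by B\'ezout's theorem (compare \cite{PhP}). If $V$
is wobbly and $h_V^{-1}(a)$ is finite, then $Y_a$ has a connected
component at infinity. Since $\OO(2p)$ is ample and globally generated,
each such component contributes a positive amount to the intersection
number $(2p)^N$ \cite[Theorem 12.2]{Fu}. The fibre therefore has
smaller length.
\end{proof}

\subsection{The multiplicity at infinity}
\begin{prop}\label{prop:4.2}
Suppose $\phi$ is non-degenerate of type $m$, and $p\nmid m$. Then for
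every $a\in\A$, the point $[0:\phi]$ is isolated in $Y_a$ and has
length $2^{b(\phi)}p^N$.
\end{prop}
\begin{proof}
Choose decompositions $H_0=k\phi\oplus H_1$ and $H=H_0\oplus H_2$. By
Proposition~\ref{prop:3.1}, $\dim H_1=b$ and $\dim H_2=N-b-1$. We work
in the affine chart
$$
[u:\phi+A_1+A_2],\qquad A_1\in H_1,\quad A_2\in H_2.
$$
Give the coordinates on $H_1$ weight 1, and give $u$ and the
coordinates on $H_2$ weight 2. For $A=\phi+A_1+A_2$ we have
$$
\det A=-\alpha(A_1)^2-\beta\gamma(A_2)+(\mbox{terms of weight}\ge3).
$$
By Proposition~\ref{prop:2.2}(2), the terms of $u^{p-1}h_{p+1}(A)$ have
weight at least $2(p-1)+(p+1)>2p$. By Proposition~\ref{prop:2.2}(3),
$$
u^ph_p(A)=-(u\beta\gamma(\nabla_0))^p+(\mbox{terms of weight}>2p).
$$
The remaining terms of (\ref{eq:hom}) are divisible by $u^{p+1}$. So
the part of (\ref{eq:hom}) of lowest weight, namely $2p$, is
\begin{equation}\label{eq:initial}
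-\Bigl(\alpha(A_1)^2+\beta\bigl(\gamma(A_2)+u\gamma(\nabla_0)\bigr)
\Bigr)^p.
\end{equation}

Suppose (\ref{eq:initial}) vanishes at $(u,A_1,A_2)$. Restricting to
$Z$ shows that $\alpha(A_1)|_Z=0$, so $A_1=0$ by
Proposition~\ref{prop:3.1}. Hence $\gamma(A_2)+u\gamma(\nabla_0)=0$.
Applying $\xi$ and Proposition~\ref{prop:2.1} gives $um=0$. Since
$p\nmid m$, we get $u=0$, and then $A_2=0$.

Thus the $N$ components of (\ref{eq:initial}) vanish together only at
the origin, and they form a regular sequence. Consequently they
generate the initial ideal of $Y_a$ at this point. The local ring of
$Y_a$ therefore has the same length as the weighted homogeneous
complete intersection (\ref{eq:initial}). This is the product of the
degrees divided by the product of the weights, that is,
$(2p)^N/2^{N-b}$.
\end{proof}

\begin{cor}\label{cor:4.1}
Suppose every non-zero nilpotent Higgs field on $V$ is non-degenerate,
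of type prime to $p$. Then these fields span finitely many lines
$k\phi_1,\dots,k\phi_n$, and $h_V$ is finite and flat of degree
$$
p^N\Bigl(2^N-\sum_{i=1}^n2^{b(\phi_i)}\Bigr).
$$
\end{cor}
\begin{proof}
A component of $Y_a$ of positive dimension would meet the hyperplane at
infinity, contrary to Proposition~\ref{prop:4.2}. So $Y_a$ is finite.
By B\'ezout's theorem, $h_V^{-1}(a)$ has the stated length for every
$a$. A quasi-finite morphism between smooth varieties of the same
dimension is flat. A separated, quasi-finite, flat morphism whose
fibres have constant length is finite \cite[II, Lemme 1.19]{DR}.
\end{proof}

\subsection{The general wobbly bundle}
Take $\Sigma$ from Proposition~\ref{prop:3.2}. Let
$V\in\W\setminus\Sigma$, and let $\phi$ be its nilpotent Higgs field,
of type $m$.

\smallskip
\noindent{\sl Case 1:} $p\nmid m$.

Corollary~\ref{cor:4.1} applies, with $n=1$ and $b(\phi)=2g-2-2m$.

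\smallskip
\noindent{\sl Case 2:} $p\mid m$.

By Proposition~\ref{prop:2.1}, $\gamma(\nabla_0)\in\ker(\xi)$. By
Proposition~\ref{prop:3.1}, we may add a Higgs field to $\nabla_0$ to
obtain a connection $\nabla$ with $\gamma(\nabla)=0$. The connections
$\nabla+s\phi$, for $s\in k$, all preserve $M$, and they induce the
same connections on $M$ and on $V/M$. Their $p$-curvatures are
therefore triangular with the same diagonal, and $h_V$ is constant on
this line. This proves Theorem~\ref{thm:1}.

\subsection{Curves of genus 2}
Suppose $g=2$, and let $\phi\ne0$ be a nilpotent Higgs field on a
stable bundle $V$. Then $m=1$ and $b=0$, and $\beta$ identifies
$M^{-2}$ with $\Omega$. We show that $\phi$ is non-degenerate.

Suppose $0\ne s\in H^0(\Omega)$ lies in the radical of
(\ref{eq:form}), and let $x$ be a zero of $s$. Then $\xi$ vanishes on
$$
s\cdot H^0(\Omega)=H^0(\Omega^2(-x)),
$$
the two spaces being equal because both have dimension 2. Dually, $\xi$
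maps to zero in $H^1(M^2(x))$. Hence the line bundle $M^{-1}(-x)$, of
degree zero, lifts to $V$. This contradicts stability.

So Corollary~\ref{cor:4.1} applies and gives the degree $(8-n)p^3$.
Here $n$ is the number of line subbundles of $V$ whose inverse is a
theta characteristic. By stability, any non-zero map
$\kappa^{-1}\longrightarrow V$ is the inclusion of a subbundle. Since
$n$ is finite, $h^0(V\otimes\kappa)\le1$ for each $\kappa$, and so
$n=\tau$. This proves Theorem~\ref{thm:2}.

\section{Higher Rank in Large Characteristic}
The rank $r$ is now arbitrary. Let $F=k(X)$, let $V_F$ be the generic
fibre of $V$, and let $\partial=d/dz$ for a separating function $z$.
Extend $\partial$ to $F((t))$ coefficientwise.

An {\em arc} is a $k((t))$-point $\nabla=\nabla_0+A(t)$ of $\Conn(V)$.
Its {\em pole order} is that of $A(t)$ at $t=0$. It defines a
differential operator $D=\nabla_\partial$ on $V_F((t))$. We call the
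arc {\em bounded} if $h_V(\nabla)\in\A(k[[t]])$. A {\em lattice} is an
$F[[t]]$-lattice in $V_F((t))$, and we put $\Lambda_0=V_F[[t]]$.

\subsection{Bounded arcs}
The following criterion is modelled on the classical criteria for a
regular singular point by cyclic vectors and by saturated lattices
\cite{De,GL}.

\begin{prop}\label{prop:5.1}
An arc is bounded if and only if $D$ preserves a lattice. In that case,
for every $v\in V_F$, the $F[[t]]$-span of $v,Dv,\dots,D^{r-1}v$ is
preserved by $D$.
\end{prop}
\begin{proof}
The arc is bounded exactly when the linear operator $\psi=D^p$ has its
characteristic polynomial over $F[[t]]$, that is, when $\psi$ preserves
a lattice $\Lambda$. If so, $D$ preserves the lattice spanned by the
$D^i\Lambda$ with $0\le i<p$. The converse is clear.

Suppose $D$ preserves a lattice. Then the span $L$ of all the $D^iv$ is
a free $F[[t]]$-module of rank at most $r$. The $F$-vector space $L/tL$
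is generated by $v$ under $D$. Once some $D^iv$ depends linearly on its
predecessors in this space, so do all the later ones. Hence
$v,\dots,D^{r-1}v$ span $L/tL$, and by Nakayama's lemma they span $L$.
\end{proof}

\begin{prop}\label{prop:5.2}
Put $d=r(r+1)/2$. If $h_V$ is not finite, then there is a bounded arc
whose pole order $e$ satisfies $1\le e\le(d+1)^N$.
\end{prop}
\begin{proof}
Choose $v\in V_F$ whose first $r$ derivatives under $\nabla_0$,
starting with $v$ itself, form a basis. This is possible by prescribing
the jet of $v$ at one point, since $(r-1)!\ne0$ in $k$. For a
connection $\nabla$ and $0\le i\le r$, let $\Delta_i(\nabla)\in F$ be
the determinant of $v,Dv,\dots,D^rv$ with $D^iv$ omitted. Each
$\Delta_i$ is a polynomial map of degree at most $d$ from $\Conn(V)$ to
a finite dimensional $k$-subspace $E\subset F$. On the dense open set
$U$ where $\Delta_r\ne0$, they define a morphism
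$$
\Delta=[\Delta_0:\dots:\Delta_r]:U\longrightarrow\PP(E^{r+1}).
$$
Let $\PP^\circ\subset\PP(E^{r+1})$ be the open set where the last
component is non-zero.

For an arc in $U$, the coordinates of $D^rv$ in the basis
$v,\dots,D^{r-1}v$ are $\pm\Delta_i/\Delta_r$. By
Proposition~\ref{prop:5.1}, the arc is bounded if and only if these
quotients lie in $F[[t]]$. Equivalently, the limit of $\Delta(\nabla)$
at $t=0$ lies in $\PP^\circ$.

Let $\PP^N$ be the projective completion of $\Conn(V)$, and let
$\Gamma\subset\PP^N\times\PP(E^{r+1})$ be the closure of the graph of
$\Delta$. In the Segre embedding, $\Gamma$ is parametrized by forms of
degree $d+1$ on $\PP^N$. So $\deg\Gamma\le(d+1)^N$.

The affine morphism $h_V$ is not finite, hence not proper. So the
closure of its graph in $\PP^N\times\A$ has a point over the hyperplane
at infinity. A branch of a curve through this point and meeting $U$ is
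a bounded arc in $U$ with a pole. Its limit in $\Gamma$ is a point $o$
which lies over the hyperplane at infinity and over $\PP^\circ$.

Cut $\Gamma$ by $N-1$ general hyperplanes through $o$. As $o$ is their
only base point, the intersection is a curve which meets
$\Gamma\setminus U$ in a finite set. Take a branch at $o$ of a
component of this curve, with local parameter $t$. It is an arc in $U$
with limit $o$, so it is bounded and has a pole. Its pole order is at
most the degree of the component, which is at most $\deg\Gamma$.
\end{proof}

\subsection{The Chern number of an arc}
\begin{prop}\label{prop:5.3}
If there is a bounded arc of pole order $e\ge1$, then
$$
p\le 2r(r-1)^2(g-1)e.
$$
\end{prop}
\begin{proof}
Let $\Lambda$ be the $F[[t]]$-span of the $D^iv$ with $v\in V_F$ and
$0\le i<r$. It is preserved by $D$, by Proposition~\ref{prop:5.1}, and
$$
\Lambda_0\subset\Lambda\subset t^{-n}\Lambda_0,\qquad n=(r-1)e.
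$$
Put $T=t^{-n}k[t]/k[t]$. Let $Q\subset V\otimes_kT$ be the subbundle
with generic fibre $\Lambda/\Lambda_0$, and set
$$
\ell=\operatorname{rank}Q\le rn,\qquad w=-\deg Q.
$$
We show that $0<w\le\ell(r-1)(2g-2)$ and that $p$ divides $w$. The
proposition follows from these two facts.

As $V\otimes T$ is semi-stable of degree zero, $w\ge0$. If $w=0$, the
stability of $V$ gives $Q=V\otimes T'$ for a subspace $T'\subset T$.
This subspace is preserved by $t$, so $\Lambda=t^{-j}\Lambda_0$ for
some $j$. Then $D$ preserves $\Lambda_0$, contrary to $e\ge1$. Hence
$w>0$.

Let $\mathcal D$ be the sheaf of differential operators of order less
than $r$ on $X$. The action of $\mathcal D$ through $\nabla$, followed
by multiplication by $1,t,\dots,t^{n-1}$, gives a generically
surjective map of bundles
$$
(\mathcal D\otimes_{\OO_X}V)^{\oplus n}\longrightarrow Q.
$$
The source has a filtration whose quotients are the semi-stable bundles
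$\Omega^{-i}\otimes V$ with $0\le i<r$. So the slope of $Q$ is at least
$-(r-1)(2g-2)$, which is the upper bound for $w$.

Now let $Y=X\times\PP^1$, with $t$ the coordinate on $\PP^1$. Let $X_0$
be the curve $t=0$ and $V_Y$ the pull-back of $V$. We identify
$V_Y(nX_0)/V_Y$ with $V\otimes T$, and let $\V\subset V_Y(nX_0)$ be the
inverse image of $Q$. The quotient $V_Y(nX_0)/\V$ has no sections with
finite support, so $\V$ is locally free. From the sequence
$$
0\longrightarrow V_Y\longrightarrow\V\longrightarrow Q
\longrightarrow0
$$
we get $c_1(\V)=\ell X_0$ and, by Riemann--Roch,
\begin{equation}\label{eq:chern}
c_1(\V)^2-2c_2(\V)=2\bigl(\chi(Q)+\ell(g-1)\bigr)=-2w.
\end{equation}

The cotangent bundle of $Y$ is the sum of the pull-backs $\Omega'$ and
$\Omega''$ of those of $X$ and $\PP^1$. Accordingly the Atiyah class of
$\V$ is $a=a'+a''$, where
$$
a'\in H^1(\End\V\otimes\Omega'),\qquad
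a''\in H^1(\End\V\otimes\Omega'')
$$
are the obstructions to connections along the two factors. By the
splitting principle, $\tr(a\wedge a)\in H^2(\Omega^2_Y)=k$ is, up to
sign, the image of the integer (\ref{eq:chern}).

Differentiation in $t$ on $V_Y$ gives a connection on $\V$ along
$\PP^1$, with a pole of some order $j$ on $X_0$. So $a''$ dies in
$H^1(\End\V\otimes\Omega''(jX_0))$. It is therefore the coboundary
$\delta\sigma$ of a section $\sigma$ of $\End\V\otimes\Omega''(jX_0)$
over the subscheme $jX_0$.

On the other hand, the completion of $\V$ along $X_0$ consists of the
sections of $V((t))$ which lie in $\Lambda$. It is preserved by
$\nabla$, so $a'$ restricts to zero on $jX_0$. Hence
$$
a'\wedge a''=\pm\,\delta\bigl(a'|_{jX_0}\wedge\sigma\bigr)=0,
$$
and likewise $a''\wedge a'=0$. The products $a'\wedge a'$ and
$a''\wedge a''$ vanish because $\Omega'$ and $\Omega''$ have rank 1.
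Thus $\tr(a\wedge a)=0$. Since $p$ is odd, (\ref{eq:chern}) shows that
$p$ divides $w$.
\end{proof}

If $h_V$ is not finite, Propositions~\ref{prop:5.2} and \ref{prop:5.3}
give
$$
p\le2r(r-1)^2(g-1)(d+1)^N.
$$
This proves Theorem~\ref{thm:3}.

\begin{thebibliography}{PPN}
\bibitem[At]{At} M. F. Atiyah, {\em Complex analytic connections in
fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\bibitem[De]{De} P. Deligne, {\em \'Equations diff\'erentielles \`a
points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163},
Springer, 1970.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, {\em Les sch\'emas de
modules de courbes elliptiques}, in Modular Functions of One Variable
II, Lecture Notes in Math. {\bf 349}, Springer, 1973, 143--316.

\bibitem[DS]{DS} P. Dimakis and S. Schulz, {\em On a conjecture of
Simpson}, preprint, 2024.

\bibitem[Fu]{Fu} W. Fulton, {\em Intersection Theory}, second edition,
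Springer, 1998.

\bibitem[GL]{GL} R. G\'erard and A. H. M. Levelt, {\em Invariants
mesurant l'irr\'egularit\'e en un point singulier des syst\`emes
d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier
{\bf 23} (1973), 157--195.

\bibitem[La]{La} G. Laumon, {\em Un analogue global du c\^one
nilpotent}, Duke Math. J. {\bf 57} (1988), 647--671.

\bibitem[LP]{LP} Y. Laszlo and C. Pauly, {\em On the Hitchin morphism
in positive characteristic}, Internat. Math. Res. Notices (2001),
129--143.

\bibitem[Mo]{Mo} S. Mochizuki, {\em A theory of ordinary $p$-adic
curves}, Publ. Res. Inst. Math. Sci. {\bf 32} (1996), 957--1152.

\bibitem[PaP]{PaP} S. Pal and C. Pauly, {\em The wobbly divisors of the
moduli space of rank-2 vector bundles}, Adv. Geom. {\bf 21} (2021),
473--482.

\bibitem[PhP]{PhP} T. T. Pham and C. Pauly, {\em Nonabelian Hodge
theory in positive characteristic for rank-2 vector bundles over
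curves}, arXiv:2611.15312.

\bibitem[PPN]{PPN} C. Pauly and A. Pe\'on-Nieto, {\em Very stable
bundles and properness of the Hitchin map}, Geom. Dedicata {\bf 198}
(2019), 143--148.

\bibitem[Si]{Si} C. Simpson, {\em Iterated destabilizing modifications
for vector bundles with connection}, in Vector Bundles and Complex
Geometry, Contemp. Math. {\bf 522}, Amer. Math. Soc., 2010, 183--206.

\bibitem[Ze]{Ze} H. Zelaci, {\em On very stability of principal
$G$-bundles}, Geom. Dedicata {\bf 204} (2020), 165--173.
\end{thebibliography}

\end{document}
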